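\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\newcommand{\calC}{{\cal C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\step}[2]{\medskip\noindent(#1) {\it #2}}

\begin{document}

\begin{center}
{\Large\bf Golosov localization for Sinai's walk on trees}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent
{\sc Abstract:} We study the random walk in random environment on a tree whose potential has bounded, centered i.i.d.\ increments. On the half-line this is Sinai's walk, which Golosov showed to be localized within a distance of order one. We prove localization on every tree whose balls of radius $r$ have at most $\exp(Ar^\gamma)$ vertices, $\gamma<1$: the distance between the positions at times $n$ and $2n$ is tight, whether the walk is recurrent or transient. This fails for $\gamma=1$. It follows that the empirical distribution concentrates on a ball of bounded radius. On a critical Galton--Watson tree conditioned to survive, we show that the walk is at tight distance from a vertex which depends only on the environment and has height of order $(\log n)^2$.

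\medskip
\noindent
{\sc R\'esum\'e:} Nous \'etudions la marche de Sina\"\i\ sur un arbre dont les boules de rayon $r$ ont au plus $\exp(Ar^\gamma)$ sommets, o\`u $\gamma<1$. La distance entre ses positions aux instants $n$ et $2n$ est tendue, et sa mesure empirique se concentre sur une boule de rayon born\'e. Sur un arbre de Galton--Watson critique conditionn\'e \`a survivre, la marche est localis\'ee pr\`es d'un sommet d\'etermin\'e par l'environnement, de hauteur d'ordre $(\log n)^2$.

\section{Introduction and statement of the results}

Let $T$ be an infinite, locally finite tree with root $o$ and graph distance $d$. Leaves are allowed. We put $T^*:=T\setminus\{o\}$ and $|x|:=d(o,x)$, and write $x^-$ for the parent of $x$ and $B(x,r)$ for the closed ball. The notation $v\le x$ means that $v$ lies on the path $[o,x]$. Further, $T_v:=\{x: x\ge v\}$, and $x\wedge y$ is the last common ancestor of $x$ and $y$.

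Let $\xi=(\xi_x)_{x\in T^*}$ be i.i.d.\ real random variables, with joint law $P$. The potential and the conductances are
$$
V(x):=\sum_{o<v\le x}\xi_v\,,\qquad c_x:=e^{-V(x)} .
$$
The random walk in random environment (RWRE) is the nearest-neighbor chain $(X_n)$ which chooses edges proportionally to their conductances, the edge $\{x^-,x\}$ having conductance $c_x$. Its law given $\xi$ and $X_0=u$ is $P^u_\xi$, and $\P$ is the average of $P^o_\xi$ over the environment. Our standing assumptions are
\begin{equation}\label{env}
E[\xi_x]=0,\qquad E[\xi_x^2]>0,\qquad |\xi_x|\le M\ \hbox{ for some }M<\infty .
\end{equation}
No density is required, so that $\xi_x=\pm1$ is included.

When $T$ is the half-line, $(X_n)$ is Sinai's walk. Sinai \cite{sinai} proved that $X_n$ is of order $(\log n)^2$. Golosov \cite{golosov} proved that $X_n-b_n$ is tight, where $b_n$ is the bottom of a valley of $V$. Gantert, Peres and Shi \cite{gps} showed that the empirical distribution seen from $b_n$ converges in law in $\ell^1$, the limit being the invariant probability of Golosov's infinite valley. These proofs use the explicit description of $b_n$ and of the law of $V$ around it.

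The model on trees goes back to Lyons and Pemantle \cite{lp}. Centered increments form the critical case for trees of subexponential growth. This case was studied by Pemantle and Peres \cite{pp}, who gave criteria for recurrence and transience. On regular trees, at the corresponding critical point, Hu and Shi \cite{hs} found a maximal displacement of order $(\log n)^3$. On large critical Galton--Watson trees, Andriopoulos \cite{andrio} obtained a diffusion limit when the strength of the potential tends to zero with the size of the tree. As far as we know, it has remained open whether the localization of Sinai and Golosov survives branching.

We first state the answer for Kesten's tree \cite{kesten}, the critical Galton--Watson tree conditioned to survive. Let $N$ be an offspring variable with mean $1$, variance $\sigma^2>0$ and finite third moment. Let $\widehat N$ be its size-biased version. The tree consists of a ray $o=w_0,w_1,\dots$ in which each $w_i$ receives, independently, $\widehat N-1$ further children. These are the roots of independent Galton--Watson trees. For this tree, $\P$ also averages over $T$.

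\begin{theorem}\label{t:kesten}
Let $T$ be Kesten's tree. There are vertices $b_n=b_n(T,\xi)$ such that, under $\P$, the sequence $d(X_n,b_n)$ is tight. Moreover,
$$
\lim_{K\to\infty}\ \liminf_{n\to\infty}\ \P\left[K^{-1}\le \frac{|b_n|}{(\log n)^2}\le K\right]=1 .
$$
\end{theorem}

On a general tree, the environment need not determine the trap that the walk chooses (see Section \ref{s:remarks}). We therefore compare the walk with its own position at another time. The only condition on the tree is that for some $A<\infty$ and $\gamma\in(0,1)$,
\begin{equation}\label{growth}
\#B(x,r)\le \exp(Ar^\gamma)\qquad\hbox{for all }x\in T,\ r\ge0 .
\end{equation}
The central result of the paper is the following.

\begin{theorem}\label{t:main}
Assume \eqref{growth}. There are $\alpha=\alpha(\gamma)>0$ and a constant $C$, depending only on $A$, $\gamma$ and the law of $\xi_x$, such that for $2\le n\le m\le 2n$ and $K\ge1$,
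\begin{equation}
\P\left[d(X_n,X_m)>K\right]\le C\min\{K,\log n\}^{-\alpha}.
\end{equation}
In particular, the family $\{d(X_n,X_m):1\le n\le m\le 2n\}$ is tight.
\end{theorem}

Let $L(n,x):=\#\{1\le k\le n:X_k=x\}$. For fixed $j$, applying the theorem $j$ times shows that $\{d(X_k,X_n):2^{-j}n\le k\le n\}$ is tight. Markov's inequality then gives the first statement below. The second follows from the first by \eqref{growth} and Fatou's lemma.

\begin{corollary}\label{c:occ}
Assume \eqref{growth}. For every $\eps>0$ there is $K$ such that for all $n\ge1$,
$$
\P\Big[\sum_{x\in B(X_n,K)}L(n,x)\ge(1-\eps)n\Big]\ge1-\eps .
$$
Consequently, $\limsup_{n\to\infty}\frac1n\max_xL(n,x)>0$, $\P$-a.s.
\end{corollary}

In dimension one, the first statement is the tightness contained in \cite{gps}, and the second is due to R\'ev\'esz \cite{revesz} and Shi \cite{shi}.

\medskip
\noindent{\bf Example 1 (Lattice trees).} Every infinite subtree of ${\mathbb Z}^k$ satisfies \eqref{growth}, with constants depending only on $k$. This covers combs, and every realization of a component of the uniform or minimal spanning forest.

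\medskip
\noindent{\bf Example 2 (Transient trees).} Give two children to the vertices of the generations $\lfloor k^{1/\gamma}\rfloor$, $k\ge1$, and one child to all others. Then \eqref{growth} holds. Simple random walk on this tree is transient, hence so is the RWRE, by \cite{pp}. Still, by time $n$ it has spent most of its time in a single ball of bounded radius.

\medskip

We never identify the valley in which the walk sits. Instead, an integration by parts compares the spread of the walk at scale $r$ with the slope of $V$ over the last $r$ ancestors of its position. A second one bounds this slope by the spread at a much larger scale. Relating energy to the overlap of two samples in this way is a familiar device for Gaussian spin glasses. We replace the Gaussian formula by the zero-bias identity of Goldstein and Reinert \cite{gr}, and we smooth a maximum as in \cite{chatterjee}.

\section{Proof of Theorem \ref{t:main}}\label{s:main}

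The positive constants $c,C$ may change from line to line, and depend only on $A$, $\gamma$ and the law of $\xi_x$. The parameter $h$ is always larger than such a constant. Put $q:=e^{-h}$, and let $\tau,\tau'$ be independent of each other and of everything else, each taking the value $k\ge0$ with probability $q(1+q)^{-k-1}$. The edge crossed at time $\tau$ has law
$$
g(u,x):=P^u_\xi\big[\{X_\tau,X_{\tau+1}\}=\{x^-,x\}\big],\qquad u\in T,\ x\in T^* .
$$
We regard $g(u,\cdot)$ as a probability measure on $T$ with no mass at $o$. Define a law $Q$ of $\xi$ and two vertices $Y,Y'$ by
$$
Q[d\xi,\,Y=x,\,Y'=y]:=P[d\xi]\,g(o,x)\,g(x,y),
$$
and set
$$
a(r):=E_Q\left[\min\{1,d(Y,Y')/r\}\right],\qquad \Gamma(R):=E_Q\left[\log\#B(Y,4R)\right].
$$
Finally, let $\kappa:=\frac{1-\gamma}{1+\gamma}$, $\delta:=\kappa/5$ and $r_0:=\lceil h^{1-\kappa/2}\rceil$.

Everything rests on the next lemma. With Section \ref{s:kesten} in mind, we state it under a condition weaker than \eqref{growth}.

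\begin{lemma}\label{l:key}
Suppose that
\begin{equation}\label{weak}
\#B(x,r)\le(h+|x|)^A\exp(Ar^\gamma)\qquad\hbox{for all }x\in T,\ r\ge0 .
\end{equation}
Then, for all integers $1\le r\le R\le r_0$ and all $\lambda\in(0,1]$,
\begin{align}
a(r_0)&\le Ch^{-\delta},\label{top}\\
a(r)&\le C\Big(\lambda+\frac{\Gamma(R)}{\lambda r}+a(R)+h^{-\delta}\Big).\label{rec}
\end{align}
If in addition $1/q\le n\le m\le2n$, then
\begin{equation}\label{fixed}
\P\left[d(X_\tau,X_m)>4R\right]\le e^{-qn/2}+C\sqrt{qn\,\big(a(R)+1/R\big)} .
\end{equation}
\end{lemma}

Let us deduce Theorem \ref{t:main}. By \eqref{growth},
\begin{equation}\label{Gam}
\Gamma(R)\le CR^\gamma .
\end{equation}
Put $\beta:=\frac{1+\gamma}{2\gamma}>1$ and $S:=\max_{1\le r\le r_0}r^\delta a(r)$. In \eqref{rec}, take $R=\min\{r_0,\lceil r^\beta\rceil\}$ and $\lambda=r^{-(1-\gamma)/4}$. We have $a(R)\le Ch^{-\delta}+Sr^{-\beta\delta}$, by \eqref{top} if $R=r_0$ and by the definition of $S$ otherwise. Since $r\le h$, this gives
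$$
r^\delta a(r)\le C+Cr^{-(\beta-1)\delta}S .
$$
The last term is at most $S/2$ once $r$ exceeds a constant. For smaller $r$ we use $a(r)\le1$. Hence $S\le C$, that is,
\begin{equation}\label{decay}
a(r)\le Cr^{-\delta},\qquad 1\le r\le r_0 .
\end{equation}
Now let $n$ be large and $1\le R\le\frac18\sqrt{\log n}$, and choose $q=R^{\delta/2}/n$. Then $h\ge\frac12\log n$, so that $R\le r_0$. From \eqref{fixed} and \eqref{decay},
\begin{equation}\label{close}
\P\left[d(X_\tau,X_m)>4R\right]\le CR^{-\delta/4},\qquad n\le m\le2n .
\end{equation}
Thus $\P[d(X_n,X_m)>8R]\le CR^{-\delta/4}$. Taking $R=\lfloor\frac18\min\{K,\sqrt{\log n}\}\rfloor$ proves the theorem with $\alpha=\delta/8$; bounded values of $K$ or $n$ are absorbed in $C$. Tightness follows because $d(X_n,X_m)\le n$.\qed

\noindent{\it Proof of Lemma \ref{l:key}.} There are eight steps. Besides $r_0$, we use the scales
$$
\Lambda:=h^{1-\kappa},\qquad D:=\lfloor h^2/(\log h)^2\rfloor,\qquad \ell:=\lceil h^{3/(1-\gamma)}\rceil .
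$$
Note that $\Lambda\ll r_0\ll h$ and $r_0^2\le D$. A vertex is called {\it $r$-tall} if it has a descendant at distance $r$.

\step{i}{The killed walk as a network.}
We use standard facts about electrical networks, see \cite{lyonsperes}. Add a cemetery $\dagger$. For each $x\in T^*$, join both $x^-$ and $x$ to $\dagger$ by an edge of conductance $qc_x$. Together with $\{x^-,x\}$, these two edges form the {\it triangle} of $x$. The walk on this network is $(X_k)_{k\le\tau}$, and $g(u,x)$ is the probability that it enters $\dagger$ through the triangle of $x$. Since $\tau<\infty$, no current escapes to infinity.

Let $\pi(v)$ be the sum of the conductances of the edges of $T$ at $v$. Put
$$
G(u,v):=\frac{P^u_\xi[X_\tau=v]}{q\pi(v)},\qquad H(u,v):=P^u_\xi\big[v\in\{X_0,\dots,X_\tau\}\big].
$$
The function $G$ is symmetric, and $G(u,\cdot)$ is the voltage of the unit current from $u$ to $\dagger$. We have
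\begin{equation}\label{gG}
g(u,x)=qc_x\big(G(u,x^-)+G(u,x)\big),\qquad G(u,v)=H(u,v)G(v,v).
\end{equation}
By the strong Markov property, each of the kernels $k=g,G,H$ satisfies
\begin{equation}\label{markov}
k(u,\cdot)\ge H(u,v)\,k(v,\cdot).
\end{equation}
Also $G(o,x)=H(x,x^-)G(o,x^-)$, so $G(o,\cdot)$ decreases away from the root.

Let $\rho(u,v)$ be the sum of the resistances along $[u,v]$. No edge carries more than the unit current, so $|G(w,u)-G(w,v)|\le\rho(u,v)$. In particular,
\begin{equation}\label{Gup}
G(u,u)\le\rho(u,v)+G(v,v),\qquad\hbox{and }\ G(v,v)\le\frac1{qc_v}\ \hbox{ for }v\in T^* .
\end{equation}
We say that $v$ is {\it linked} to $x$ if $\rho(x,v)\le G(x,x)/3$. In this case $G(x,v)\ge\frac23G(x,x)$ and $G(v,v)\le\frac43G(x,x)$. Therefore
\begin{equation}\label{harnack}
H(x,v)\ge\tfrac12,\qquad H(v,x)\ge\tfrac12 ,
\end{equation}
and by \eqref{markov}, $k(v,\cdot)$ and $k(x,\cdot)$ agree up to a factor $2$.

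\step{ii}{Varying one increment.}
For $v\in T^*$, let $\calC_v$ be the effective conductance from $v^-$ to $\dagger$ through the triangles of the vertices of $T_v$. Let $\calC_v'$ be the one through all other triangles. Define
\begin{equation}\label{theta}
p_v:=g(v^-,T_v)=\frac{\calC_v}{\calC_v+\calC_v'},\qquad \theta(v):=g(o,T_v)=G(o,v^-)\,\calC_v .
\end{equation}
Write $\partial_v:=\partial/\partial\xi_v$. The conductances in the triangles of $T_v$ are proportional to $e^{-\xi_v}$, and the others do not involve $\xi_v$. Hence $\partial_vp_v=-p_v(1-p_v)$. Moreover, $g(v^-,\cdot)$ conditioned on $T_v$, or on $T_v^c$, does not depend on $\xi_v$. Nor does the walk from $o$ until it hits $v^-$. So for any set $B$ of vertices,
$$
g(o,B)=\alpha_0+\alpha_1p_v+\alpha_2(1-p_v),
$$
where the $\alpha_i\ge0$ do not depend on $\xi_v$, and
$$
\partial_vg(o,B)=H(o,v^-)\big[p_v\,g(v^-,B\setminus T_v)-(1-p_v)\,g(v^-,B\cap T_v)\big].
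$$
The bracket is minus the covariance of ${\bf 1}_B$ and ${\bf 1}_{T_v}$ under $g(v^-,\cdot)$. We obtain
\begin{align}
-\partial_vg(o,x)&=(1-p_v)\,g(o,x)&&\hbox{if }x\in T_v,\label{din}\\
\partial_vg(o,x)&=p_v\,H(o,v^-)\,g(v^-,x)&&\hbox{if }x\notin T_v,\label{dout}\\
|\partial_vg(o,B)|&\le H(o,v^-)\,g(v^-,B)\,g(v^-,B^c)\le g(o,B)\,g(v^-,B^c).\label{dset}
\end{align}

Call a non-negative function {\it stable in $\xi_v$} if it changes by a factor at most $e^{4M}$ as $\xi_v$ ranges over $[-M,M]$. The logarithmic derivatives of $p_v$, $1-p_v$ and $p_v(1-p_v)$ are bounded by $1$. So $g(o,B)$ and $|\partial_vg(o,B)|$ are stable, even with the factor $e^{2M}$. Since $\xi_v$ is centered, Fubini's theorem gives, for $\phi\in C^1$,
$$
E[\xi_v\phi(\xi_v)]=\int_{-M}^M\phi'(t)\,E\big[\xi_v{\bf 1}_{\{\xi_v>t\}}\big]\,dt .
$$
This is the zero-bias identity \cite{gr}. The weight in the integral is non-negative and has total mass $E[\xi_v^2]>0$. Conditioning on the other increments, we get two consequences. First,
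\begin{equation}\label{ibp1}
E[-\xi_v\phi]\le C\,E[\psi]\qquad\hbox{if $-\partial_v\phi\le\psi$ and $\psi$ is stable in $\xi_v$.}
\end{equation}
Second, as the derivatives in \eqref{din} and \eqref{dout} have a constant sign,
\begin{equation}\label{ibp2}
E|\partial_vg(o,x)|\le
\begin{cases}
C\,E[-\xi_v\,g(o,x)],&x\in T_v,\\
C\,E[\xi_v\,g(o,x)],&x\notin T_v .
\end{cases}
\end{equation}

\step{iii}{The walk stays low and avoids steep climbs.}
Let $o<u\le v$. Since $\calC_v\le2c_v$, we have $\theta(v)\le2c_vG(o,u^-)$. By \eqref{gG}, $\theta(u)\ge qc_uG(o,u^-)$. Thus $V(v)-V(u)\ge2h$ implies $\theta(v)\le\theta(u)/2$, while $\theta(v)\le\theta(u)$ always holds. Cut $[o,v]$ into pieces of length $\lceil h^2\rceil$. By the central limit theorem, $V$ increases by at least $2h$ over each piece with probability at least $c$, independently. Hence, on any tree,
\begin{equation}\label{flow}
E[\theta(v)]\le C\exp(-c|v|/h^2).
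\end{equation}
We sum over generation $\ell$, using \eqref{weak} and $\ell/h^2\ge h\ell^\gamma$, and find
\begin{equation}\label{low}
Q[\,|Y|>\ell\,]\le1/h .
\end{equation}

Let $g'$ be the kernel $g$ with $h+1$ in place of $h$. We have
$$
g(o,x)\le P^o_\xi[X_\tau=x]+P^o_\xi[X_{\tau+1}=x]\le3P^o_\xi[X_\tau=x].
$$
The law of $\tau+\tau'$ is bounded by a constant times the geometric law with $q/e$ in place of $q$. Therefore $Q[Y'=y\mid\xi]\le Cg'(o,y)$, and \eqref{flow} for $g'$ gives $Q[\,|Y'|>\ell\,]\le1/h$.

Call $y$ {\it steep} if there are $u\le v\le y$ with $d(u,v)\le2D$ and $V(v)-V(u)\ge h/2$. For $|y|\le\ell$, Hoeffding's inequality bounds the probability of this event by $h^Ce^{-c(\log h)^2}\le1/h$. The event depends only on $(\xi_v)_{v\le y}$ and is increasing in these variables. By \eqref{din}, $g'(o,y)$ is decreasing in them. Harris' inequality \cite{harris} states that an increasing and a decreasing function of independent variables are negatively correlated. It yields $E[g'(o,y);\,y\hbox{ steep}]\le E[g'(o,y)]/h$. So
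\begin{equation}\label{steep}
Q[Y'\hbox{ is steep}]\le C/h .
\end{equation}

\step{iv}{Few vertices are visited.}
We claim that for integers $r\in[h^{2/(1+\gamma)},h^2]$,
\begin{equation}\label{tall}
\sum_{|z|\le\ell,\ z\ r\text{-tall}}E[H(o,z)]\le h^C\exp(Ch^2/r).
\end{equation}
For such a $z$, fix a descendant $w$ at distance $r$, and let $v$ be the child of $z$ on $[z,w]$. Split $[z,w]$ into $k=\lceil h^2/r\rceil$ pieces of almost equal length. These lengths are large, and $h/k\le\sqrt{r/k}$. The central limit theorem thus gives $P[V(w)\le V(z)-h]\ge c^k$. A sequence with negative sum has a cyclic shift all of whose partial sums are non-positive. So the event
$$
\big\{V(w)\le V(z)-h,\ \ V\le V(z)\hbox{ on }[z,w]\big\}
$$
has probability at least $c^k/r$. On this event,
$$
\calC_v\ge\Big(\rho(z,w)+\frac1{qc_w}\Big)^{-1}\ge\frac{c_z}{r+1}.
$$
By \eqref{weak}, the degrees in $B(o,\ell)$ are at most $h^C$, so $G(z,z)\ge1/(2\pi(z))\ge h^{-C}/c_z$. Then \eqref{theta} shows that $\theta(v)\ge h^{-C}H(o,z)$ on the event. Now $H(o,z)$ is independent of $(\xi_u)_{u>z}$, a fact that we shall use repeatedly. It follows that $E[H(o,z)]\le h^Ce^{Ch^2/r}E[\theta(v)]$. This proves \eqref{tall}, because $\theta$ sums to at most $1$ over each generation.

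Take $r=\lceil h^{2/(1+\gamma)}\rceil$, for which $h^2/r$ and $r^\gamma$ are both at most $2\Lambda$. Every $x$ has an $r$-tall ancestor $z$ within distance $r$, possibly $o$, and $H(o,x)\le H(o,z)$. By \eqref{tall} and \eqref{weak},
\begin{equation}\label{range}
\sum_{|x|\le\ell}E[H(o,x)]\le e^{C\Lambda}.
\end{equation}

Call $x\in T^*$ {\it deep} if $qc_xG(x,x)\ge e^{-r_0}$. If $x$ is not deep, then \eqref{gG} and \eqref{Gup} give
$$
g(o,x)\le2qc_xH(o,x^-)\big(G(x,x)+1/c_x\big)\le4e^{-r_0}H(o,x^-).
$$
Since $\Lambda\ll r_0$, we conclude from \eqref{low} and \eqref{range} that
\begin{equation}\label{deep}
Q[Y\hbox{ is not deep}]\le C/h .
\end{equation}
If $d(x,v)\le5r_0$, then $c_x\rho(x,v)\le5r_0e^{5Mr_0}\le e^{h-r_0}/3$. Hence
\begin{equation}\label{link}
\hbox{if $x$ is deep, all vertices of $B(x,5r_0)$ are linked to $x$.}
\end{equation}

\step{v}{Displacement towards the root.}
For $x\in T^*$ and an integer $r\ge1$, let
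$$
I_r(x):=\{v\in T^*:v\le x,\ d(v,x)<r\},\qquad\Delta_r(x):=-\sum_{v\in I_r(x)}\xi_v .
$$
The number of $v\in I_r(x)$ with $y\notin T_v$ is $\min\{r,d(x,x\wedge y)\}$. For $v\le x$, we have $g(x,T_v^c)\le1-p_v$. So \eqref{din} and \eqref{ibp2} give
\begin{equation}\label{up}
E_Q\big[\min\{r,d(Y,Y\wedge Y')\}\big]\le\sum_x\sum_{v\in I_r(x)}E|\partial_vg(o,x)|\le C\,E_Q[\Delta_r(Y)].
\end{equation}

Let $z(x)$ be the ancestor of $x$ at distance $\min\{r_0,|x|\}$, and put
$$
\Omega(z):=\max\{|V(v)-V(z)|:v\ge z,\ d(z,v)\le2r_0\}\le2Mr_0 .
$$
We have $Q[z(Y)=z\mid\xi]\le H(o,z)$, and $H(o,z)$ is independent of $\Omega(z)$. By \eqref{range}, \eqref{weak} and Hoeffding's inequality,
$$
Q\big[\,|Y|\le\ell,\ \Omega(z(Y))>t\big]\le\exp(C\Lambda-ct^2/r_0).
$$
Together with \eqref{low}, this yields
\begin{equation}\label{osc}
E_Q[\Delta_{r_0}(Y)]\le E_Q[\Omega(z(Y))]\le C\sqrt{r_0\Lambda}\le Cr_0h^{-\kappa/4}.
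\end{equation}
If $d(Y,Y\wedge Y')<r_0$, then $Y'>z(Y)$. So by \eqref{up},
\begin{equation}\label{below}
Q[Y'>z(Y)]\ge1-Ch^{-\kappa/4}.
\end{equation}

\step{vi}{Displacement away from the root, and proof of \eqref{top}.}
Let $W(z)$ be the set of $D$-tall descendants of $z$ at distance $2r_0$. This set does not depend on $\xi$. We first show that
\begin{equation}\label{exit}
Q\big[Y'\in T_w\hbox{ for some }w\in W(z(Y))\big]\le Ch^{-\delta}.
\end{equation}
Call $z$ {\it crowded} if $\#W(z)>(\log h)^3$.

Let $z$ be crowded. For each $w\in W(z)$, fix a descendant $w'$ of $w$ at distance $r_0^2$ from $w$. By Donsker's theorem, each of the events
$$
\big\{V\le V(w)+r_0\hbox{ on }[w,w'],\ \ V(w')\le V(w)-(3M+2)r_0\big\}
$$
has probability at least $c$. These events and $H(o,z)$ are independent. Suppose that one of them occurs and that $z(x)=z$. Then $d(x,w)\le3r_0$, and \eqref{Gup} gives
$$
qc_xG(x,x)\le q(r_0^2+3r_0)e^{(3M+1)r_0}+e^{-2r_0}<e^{-r_0}.
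$$
So $x$ is not deep. Crowded vertices are $D$-tall, and we may apply \eqref{tall} with $r=D$:
$$
Q\big[\,|Y|\le\ell,\ Y\hbox{ deep},\ z(Y)\hbox{ crowded}\big]\le h^Ce^{C(\log h)^2}(1-c)^{(\log h)^3}\le1/h .
$$

Next, let $z(x)$ not be crowded, and take $w\in W(z(x))$ and $v\in I_{r_0}(w)$. Then $|v|>|x|$, so $x\notin T_v$ and $g(x,T_w)\le p_v$. If $x$ is deep, then $x^-$ and $v^-$ are linked to $x$, so $H(x^-,v^-)$ and $H(v^-,x^-)$ are at least $1/4$. In that case
$$
g(o,x)=H(o,x^-)\,g(x^-,x)\le16\,H(o,v^-)\,g(v^-,x).
$$
Comparing with \eqref{dout}, we see that
$$
{\bf 1}_{\{x\text{ deep}\}}\,g(o,x)\,g(x,T_w)\le16\,\partial_vg(o,x).
$$
Average over the $r_0$ choices of $v$ and apply \eqref{ibp2}. The expectation of the left side is then at most
$$
\frac C{r_0}E[-\Delta_{r_0}(w)\,g(o,x)]\le\frac C{r_0}E[\Omega(z(x))\,g(o,x)].
$$
By \eqref{osc}, the sum over these $w$ and $x$ is at most $C(\log h)^3h^{-\kappa/4}$. With \eqref{low} and \eqref{deep}, this proves \eqref{exit}.

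Now combine \eqref{steep}, \eqref{deep}, \eqref{below} and \eqref{exit}. Outside an event of $Q$-probability $Ch^{-\delta}$, the pair $(x,y)=(Y,Y')$ has four properties: $x$ is deep, $y$ is not steep, $y>z(x)$, and $d(z(x),y)\le2D$. For such a pair and any $u\in[z(x),y]$,
$$
c_x\rho(x,u)\le(2D+r_0)e^{Mr_0+h/2}\le e^{h-r_0}/3 .
$$
Thus $y$ and $y^-$ are linked to $x$, and so is $x^-$. By \eqref{gG} and \eqref{harnack},
$$
g(o,x)\,g(x,y)\le12q^2c_xc_y\,G(o,x)\,G(x,x)\le24\,g(o,y)\,g(y,x).
$$
On these pairs we may therefore exchange $Y$ and $Y'$, at the cost of a factor $24$. Since $d(Y,Y')=d(Y,Y\wedge Y')+d(Y',Y\wedge Y')$, we deduce from \eqref{up} that for every $r\ge1$,
\begin{equation}\label{slope}
a(r)\le\frac Cr\,E_Q[\Delta_r(Y)]+Ch^{-\delta}.
\end{equation}
For $r=r_0$, this and \eqref{osc} give \eqref{top}.

\step{vii}{Proof of \eqref{rec}.}
Fix $j\in\{0,\dots,R-1\}$. For $x\in T$, let $k$ be the largest integer with $k\le|x|-R$ and $k\equiv j$ modulo $R$. Map $x$ to its ancestor in generation $\max\{k,0\}$. The fibers of this map are called {\it blocks}. They have diameter at most $4R$. If $d(x,y)\le R$, then $x$ and $y$ share a block as soon as they give the same $k$, which fails for at most $d(x,y)$ values of $j$. So for all $x,y$,
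\begin{equation}\label{sep}
\frac1R\,\#\{j:x\hbox{ and }y\hbox{ lie in different blocks}\}\le\min\{1,d(x,y)/R\}.
\end{equation}

Let $B$ be a non-empty set obtained from a block by discarding $o$, and put $F:=g(o,B)$. Let $\nu$ be the probability on $B$ with weights proportional to $\exp(\lambda\Delta_r(x))$. Set
$$
\eta_v:=\nu\{x:v\in I_r(x)\}.
$$
Then $\sum_v\eta_v\le r$ and $\partial_v\eta_v=-\lambda\eta_v(1-\eta_v)$. The entropy of $\nu$ is at most $\log\#B$, whence
\begin{equation}\label{soft}
\max_{x\in B}\Delta_r(x)\le\frac1\lambda\log\sum_{x\in B}e^{\lambda\Delta_r(x)}\le\frac{\log\#B}\lambda-\sum_v\xi_v\eta_v .
\end{equation}
We have
$$
-\partial_v(F\eta_v)\le(\lambda F+|\partial_vF|)\,\eta_v ,
$$
and the right side is stable in $\xi_v$. If $\eta_v\ne0$, then $v^-$ is within distance $5R$ of every $x\in B$. For deep $x\in B$, \eqref{link} then gives $g(v^-,B^c)\le2g(x,B^c)$. So by \eqref{dset},
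$$
|\partial_vF|\le U_B:=\sum_{x\in B}g(o,x)\big(2g(x,B^c)+{\bf 1}_{\{x\text{ not deep}\}}\big).
$$
Multiply \eqref{soft} by $F$ and apply \eqref{ibp1} to each $F\eta_v$. The result is
$$
E\Big[\sum_{x\in B}g(o,x)\Delta_r(x)\Big]\le\frac{\log\#B}\lambda\,E[F]+Cr\,E[\lambda F+U_B].
$$
We sum over the blocks and average over $j$. By \eqref{sep} and \eqref{deep},
$$
\frac1r\,E_Q[\Delta_r(Y)]\le\frac{\Gamma(R)}{\lambda r}+C\big(\lambda+a(R)+1/h\big).
$$
Inserting this in \eqref{slope} proves \eqref{rec}.

\step{viii}{Proof of \eqref{fixed}.}
The vertex $X_\tau$ is an endpoint of an edge with law $g(o,\cdot)$, and $g(x^-,\cdot)\le2g(x,\cdot)$ for deep $x$. So \eqref{deep} implies
\begin{equation}\label{twotimes}
\E\big[\min\{1,d(X_\tau,X_{\tau+\tau'})/R\}\big]\le2a(R)+2/R+C/h\le C\big(a(R)+1/R\big).
\end{equation}
By \eqref{sep}, we can fix $j$ so that the probability that $X_\tau$ and $X_{\tau+\tau'}$ lie in different blocks obeys the same bound.

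Let $\Pi$ be the transition operator of the walk, acting on $L^2(\pi)$. It is a self-adjoint Markov operator. For such operators, Stein's maximal theorem \cite{stein} states that $\|\sup_k|\Pi^kf|\,\|\le C\|f\|$, with a universal constant. Let $B$ be a block, and put
$$
f:={\bf 1}_B,\qquad f_B^*:=\max_{k\le2n}|f-\Pi^kf| .
$$
Write $f=f_1+f_2$, where $f_1$ is the spectral projection of $f$ on $(1-1/n,1]$. Telescoping for $f_1$ and using the maximal theorem for $f_2$, we get $\|f_B^*\|\le2n\|f_1-\Pi f_1\|+C\|f_2\|$. Let $\mu$ be the spectral measure of $f$. Since $qn\ge1$,
\begin{align*}
\|f^*_B\|^2\le C\int\min\{1,n(1-t)\}\,\mu(dt)&\le Cqn\int\frac{1-t}{1+q-t}\,\mu(dt)\\
&=Cqn\sum_{u\in B}\pi(u)P^u_\xi[X_\tau\notin B].
\end{align*}
Suppose that $B$ is at distance at most $1$ from a deep vertex. By \eqref{link}, $G(o,\cdot)$ varies by a factor at most $4$ on $B$. As $P^o_\xi[X_\tau=u]=q\pi(u)G(o,u)$, we obtain
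$$
E^o_\xi\big[f^*_B(X_\tau)^2;\,X_\tau\in B\big]\le Cqn\,P^o_\xi[X_\tau\in B,\ X_{\tau+\tau'}\notin B].
$$
By \eqref{deep}, $X_\tau$ lies in such a block with $\P$-probability at least $1-C/h$. Given $\tau\le n$ and $X_\tau=u\in B$, the probability that $X_m\notin B$ is at most $f^*_B(u)$. Finally, $\P[\tau>n]\le e^{-qn/2}$. Summing over the blocks and using the Cauchy--Schwarz inequality and \eqref{twotimes} gives \eqref{fixed}.\qed

\section{Proof of Theorem \ref{t:kesten}}\label{s:kesten}

In this section, $Q$, $a$ and $\Gamma$ include the average over $T$, and constants may depend on the law of $N$. Generation $k$ of $T$ has mean size $1+\sigma^2k$. By Kolmogorov's estimate (see \cite{lyonsperes}), a critical Galton--Watson tree with finite variance reaches generation $r$ with probability at most $C/r$. Hence
\begin{equation}\label{count}
E\big[\#\{x:|x|=k,\ x\hbox{ is $r$-tall}\}\big]\le1+Ck/r .
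\end{equation}

By Markov's inequality, with probability at least $1-C/h$ we have $\#B(o,k)\le(h+k)^4$ for all $k$. On this event, \eqref{weak} holds with $A=4$ and $\gamma=1/2$. So \eqref{top}--\eqref{fixed} and \eqref{deep} remain true after averaging over $T$; for \eqref{fixed} we use Jensen's inequality. Kesten's tree does not satisfy \eqref{growth}, and the following lemma takes its place.

\begin{lemma}\label{l:vol}
For $R\ge1$, we have $E_Q[\#B(Y,4R)]\le CR^2$.
\end{lemma}

This implies \eqref{Gam}, and therefore \eqref{decay} and \eqref{close}. We need two more facts. Let $Q'$ be defined like $Q$, with the weight $g(o,x)g(o,y)$ in place of $g(o,x)g(x,y)$.

\begin{lemma}\label{l:two}
For fixed $R\ge1$, we have $Q'[d(Y,Y')\ge R]\le4a(R)+o(1)$ as $h\to\infty$.
\end{lemma}

\begin{lemma}\label{l:height}
$\lim_{K\to\infty}\liminf_{h\to\infty}Q[K^{-1}h^2\le|Y|\le Kh^2]=1$.
\end{lemma}

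To obtain the theorem, let $X$ and $X'$ be independent walks in the same environment. Fix $R$, put $q=R^{\delta/2}/n$ and let $n\to\infty$. By \eqref{close}, Lemma \ref{l:two} and \eqref{decay},
$$
\limsup_{n\to\infty}\P[d(X_n,X'_n)>9R+2]\le CR^{-\delta/4}.
$$
Let $b_n$ be a median of the law of $X_n$ under $P^o_\xi$, that is, a vertex such that each component of $T\setminus\{b_n\}$ has mass at most $1/2$. Given the environment and $X_n$, the path $[X_n,X_n']$ contains $b_n$ with probability at least $1/2$. Thus
$$
\P[d(X_n,b_n)>K]\le2\,\P[d(X_n,X_n')>K],
$$
and $d(X_n,b_n)$ is tight. Since $h\sim\log n$, the statement on $|b_n|$ follows from \eqref{close} and Lemma \ref{l:height}.\qed

\noindent{\it Proof of Lemma \ref{l:vol}.}
Let $\Phi\ge0$ be a function of a rooted tree with a marked vertex, invariant under isomorphisms. Size-biasing the offspring numbers along $[o,x]$ gives
\begin{equation}\label{spine}
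E\Big[\sum_{x\in T}\Phi(T,x)\Big]=\sum_{i\ge0}E[\Phi(T,w_i)]+\sigma^2\sum_{i\ge0,\,k\ge1}E[\Phi(T^{i,k},x^{i,k})].
\end{equation}
Here $T^{i,k}$ has a skeleton, made of the ray and of a path of length $k$ from $w_i$ to $x^{i,k}$. Each skeleton vertex receives an independent number of further children, which are the roots of independent Galton--Watson trees. This number is distributed as $N$ at $x^{i,k}$, as $\widetilde N-2$ at $w_i$, and as $\widehat N-1$ elsewhere, where $P[\widetilde N=j]=j(j-1)P[N=j]/\sigma^2$. These three laws have finite means. So in each term on the right of \eqref{spine}, the ball of radius $4R$ around the marked vertex has mean size at most $CR^2$.

Let $\phi(T,x)$ be the average of $g(o,x)$ over $\xi$. Seen from the old vertices, a branch added to a tree acts as an additional conductance to $\dagger$. By the maximum principle this lowers $G(o,\cdot)$, and hence $\phi(T,x)$. In each term of \eqref{spine}, $\phi$ is thus a decreasing function of independent offspring numbers, while $\#B(x,4R)$ is increasing. Applying Harris' inequality term by term, we get
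$$
E\Big[\sum_x\phi(T,x)\,\#B(x,4R)\Big]\le CR^2\,E\Big[\sum_x\phi(T,x)\Big]=CR^2 .
$$
\qed

\noindent{\it Proof of Lemma \ref{l:two}.}
Put $\ell_1:=\lceil h^2(\log h)^2\rceil$ and $J:=(\log h)^9$. By \eqref{flow} and \eqref{deep}, we may restrict to pairs $(x,y)$ of deep vertices in $B(o,\ell_1)$.

Let $\cal S$ be the subtree formed by the $2D$-tall vertices of $B(o,\ell_1+D)$. Each of them has, within distance $D$, a $D$-tall descendant whose generation is a multiple of $D$. By \eqref{count}, the mean number of such descendants is at most $C(\ell_1/D)^2\le C(\log h)^8$. By the inequalities of Markov and Hoeffding, the following hold with probability tending to $1$:
\begin{itemize}
\item[(a)] $\#B(o,2\ell_1)\le h^5$, and $\cal S$ is covered by at most $J$ paths from the root;
\item[(b)] $|V(u)-V(v)|\le h/4$ for all $u,v\in B(o,2\ell_1)$ with $d(u,v)\le3D+1$.
\end{itemize}
We work on this event, and write $z:=x\wedge y$.

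First case: $d(x,z)\le3D$. Let $z'$ be the parent of $z$, or $o$ if $z=o$. By (b), $z'$ is linked to $x$. So $g(o,y)\le g(z',y)\le2g(x,y)$, and the pairs of this kind with $d(x,y)\ge R$ have $Q'$-mass at most $2a(R)$. By symmetry, the same bound holds for the pairs with $d(y,z)\le3D$.

Second case: both $d(x,z)$ and $d(y,z)$ exceed $3D$. Let $k:=\lfloor h^{1/4}\rfloor$, and let $v$ and $w$ be the vertices of $[z,x]$ at distances $1$ and $k$ from $z$. Both lie in $\cal S$, and $v$ has a sibling in $\cal S$. By (a), there are at most $2J$ choices for $v$, and then at most $J$ for $w$. Given the environment, each choice carries mass at most $\theta(w)(1-p_v)$. Fix the tree and one choice of $(v,w)$.

At most $J$ descending paths of length $D$ from $z$ can be continued to length $3D$. A centered random walk with finite positive variance stays below $t\ge1$ for $D$ steps with probability at most $Ct/\sqrt D$, see \cite{kozlov}. So outside an event of probability $CJ\sqrt{h/D}$, the potential reaches $V(z)+\sqrt h$ on each of these paths. The set
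$$
\{z\}\cup\{u\in T_v:V<V(z)+\sqrt h\hbox{ on }[v,u]\}
$$
is then contained in $B(z,3D-1)$. The conductance $\calC_v$ is at most the total conductance of the edges which leave this set and belong to triangles of $T_v$. By (a) and (b),
$$
\calC_v\le h^5c_z\big(e^{-\sqrt h}+2qe^{h/4}\big).
$$
Since $\rho(z,w)\le ke^{Mk}/c_z$, it follows that $\calC_v\,\rho(z,w)\le1/2$. The current through any edge of $[z,w]$ is at most $\theta(v)=G(o,z)\,\calC_v$. Hence, for $u\in[z,w]$,
$$
H(u,z)=\frac{G(o,u)}{G(o,z)}\ge1-\calC_v\,\rho(z,u)\ge\frac12 .
$$
For $u\in I_k(w)$, this gives $1-p_u\ge g(u^-,T_v^c)\ge(1-p_v)/2$. By \eqref{din},
$$
\theta(w)(1-p_v)\le\frac2k\sum_{u\in I_k(w)}|\partial_u\theta(w)| .
$$
Summing \eqref{ibp2} over $T_w$, we bound the mean of the right side by $\frac CkE[\theta(w)\Delta_k(w)]\le C/\sqrt k$. The second case therefore has total mass at most $CJ^2(J\sqrt{h/D}+k^{-1/2})$, which tends to $0$.\qed

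\noindent{\it Proof of Lemma \ref{l:height}.}
If $|Y|\ge2k$, the ancestor of $Y$ in generation $k$ is $k$-tall. So \eqref{flow} and \eqref{count} give $Q[\,|Y|\ge2k]\le Ce^{-ck/h^2}$. This is the upper bound.

For the lower bound, we first check that for $k\ge1$,
\begin{equation}\label{chain}
E\Big[\max_{x\in B(o,k)}|V(x)|\Big]\le C\sqrt k .
\end{equation}
Let $x_j$ be the nearest ancestor of $x$ which is at distance at least $2^j$ from $x$ and whose generation is a multiple of $2^j$. Put $x_j:=o$ if there is none. Then $x_j$ is $2^j$-tall, and $x_{j+1}$ is an ancestor of $x_j$ at distance at most $2^{j+2}$. Also $x_j=o$ when $2^j>k$. For $2^j\le k$, the mean number of possible $x_j$ is at most $C(k/2^j)^2$, by \eqref{count}. By the maximal form of Hoeffding's inequality and by Jensen's inequality,
$$
E\Big[\max_{x\in B(o,k)}|V(x_j)-V(x_{j+1})|\Big]\le C2^{j/2}\sqrt{1+\log(k/2^j)} .
$$
Summing over $j$, and using $|V(x)-V(x_0)|\le M$, proves \eqref{chain}.

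Let $\eps\in(0,1/2)$ and $k:=\lfloor\eps^3h^2\rfloor$. With probability at least $1-C\sqrt\eps-o(1)$, we have $|V|\le\eps h$ on $B(o,k)$ and $\#B(o,k)\le h^5$. Consider also the event that along the first $h^2$ steps of the ray, $V$ falls below $-2\eps h$ before it exceeds $h/2$. By Donsker's theorem, its probability tends to $1$ as $h\to\infty$ and then $\eps\to0$. On this event, \eqref{Gup} gives $qG(o,o)\le h^2e^{-h/2}+e^{-2\eps h}$. Since $g(o,x)\le2qc_xG(o,o)$, on both events together
$$
g(o,B(o,k))\le2h^5e^{\eps h}\big(h^2e^{-h/2}+e^{-2\eps h}\big).
$$
The right side tends to $0$, which gives the lower bound.\qed

\section{Further remarks}\label{s:remarks}

1. The range $\gamma<1$ in Theorem \ref{t:main} is optimal. The binary tree satisfies \eqref{growth} with $\gamma=1$. If $M<\log2$, each step leads away from the root with probability at least $2e^{-M}/(1+2e^{-M})>1/2$. Then $d(X_n,X_{2n})$ grows linearly.

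\medskip\noindent
2. Under \eqref{growth} alone, a centering $b_n(T,\xi)$ as in Theorem \ref{t:kesten} need not exist. Join two copies of the tree of Example 2 at the root. For almost every $\xi$, the walk escapes into either copy with positive probability. So with positive probability, the distance between two independent walks in the same environment tends to infinity.

\medskip\noindent
3. Under \eqref{growth}, the bounds \eqref{flow} and \eqref{close} also give $\P[\,|X_n|\le C(\log n)^{2/(1-\gamma)}]\to1$. The motion is thus logarithmically slow in the transient case as well.

\medskip\noindent
4. We have proved tightness, not convergence in law. On Kesten's tree we expect the empirical distribution seen from the bottom of the valley to converge, as it does on the half-line \cite{gps}. The limit should be the invariant probability on an infinite tree whose potential is conditioned to stay non-negative. We do not prove this here.

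\end{document}
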